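\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\gR}{\mathrel{\mathscr{R}}}
\newcommand{\gL}{\mathrel{\mathscr{L}}}
\newcommand{\gJ}{\mathrel{\mathscr{J}}}
\newcommand{\B}{\mathsf{B}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Enumeration of locally inverse semigroups]{ENUMERATION OF LOCALLY INVERSE SEMIGROUPS\\ AND THE GROWTH OF E-VARIETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the e-varieties of regular semigroups by the number of their members of order $n$. There are four regimes. In particular, if an e-variety omits a certain five-element band and its dual, and consists neither of inverse nor of completely simple semigroups, then this number is $3^{n^2/12+o(n^2)}$. For locally inverse semigroups we obtain an asymptotic formula with exponentially small relative error, and we show that almost all of them are left or right normal bands of one explicit shape. This solves asymptotically an enumeration problem raised by Azeef Muhammed, Volkov and Auinger.
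\end{abstract}

\maketitle

\section{Introduction}

In Nambooripad's theory of cross-connections \cite{cross}, a regular semigroup is assembled from the categories of its principal left and right ideals and a link between the two. Azeef Muhammed, Volkov and Auinger \cite{AVA} identified the categories that occur for locally inverse semigroups. Noting that Malandro \cite{Mal} had used the Ehresmann--Schein--Nambooripad Theorem to enumerate inverse semigroups of small order, they asked whether their description could serve to enumerate finite locally inverse semigroups. Behind this question lies a more basic one: how much freedom does the structure theory leave?

Asymptotic answers are known for some neighbouring classes. There are $2^{O(\log^3n)}$ groups of order $n$, see Pyber \cite{Py}. There are $2^{\Theta(n^{3/2})}$ lattices, and hence semilattices, by Klotz and Lucht \cite{KL} and Kleitman and Winston \cite{KW}. Work on arbitrary semigroups \cite{KRS,DM} centres on nilpotent ones and gives no information about regularity. For bands and inverse semigroups there are computer counts in small orders \cite{DK,Mal}. We know of no published asymptotic result for locally inverse semigroups, or even for normal or left regular bands.

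Here we prove that the number of locally inverse semigroups of order $n$, up to isomorphism, is $(2+O(2^{-cn}))F(n)$, where $c>0$ and
\begin{equation}\label{eqF}
F(n):=\sum_{k=1}^{\lfloor (n-2)/3\rfloor}\frac{3^{k(n-1-3k)}}{6^k\,k!\,(n-1-3k)!}.
\end{equation}
Almost every such semigroup is a one-sided normal band with a zero, about $n/6$ three-element $\gJ$-classes, and one further $\gJ$-class on top of them.

The growth rate of $F(n)$ turns out to be shared by much larger classes. An \emph{e-variety} \cite{Hall,KS} is a class of regular semigroups closed under direct products, homomorphic images and regular subsemigroups. Let $f_{\mathbf V}(n)$ be the number of isomorphism types of order $n$ in an e-variety $\mathbf V$. We exhibit a five-element band $\B$ for which the following holds; all logarithms are to base $2$.
\[
\begin{array}{l|l}
\mathbf V&\log f_{\mathbf V}(n)\\ \hline
\text{completely simple}&O(n)\\
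\text{inverse, but not completely simple}&n^{3/2+o(1)}\\
\text{containing $\B$ or its dual}&(\frac14+o(1))\,n^2\log n\\
\text{any other e-variety}&(\frac{\log3}{12}+o(1))\,n^2
\end{array}
\]
The main work is in the last line. It covers, among others, left regular bands, regular bands, $\gL$-unipotent semigroups and locally inverse semigroups.

We use the two categories of principal one-sided ideals directly, and do not need the category equivalences of \cite{cross,AVA}. The plan of recording $o(n^2)$ bits first and counting the remaining choices afterwards is that of Ashford and Riordan's enumeration of racks \cite{AR}. Our structure theorem is in the spirit of the Kleitman--Rothschild Theorem on partial orders \cite{KR}.

Section~\ref{secgen} establishes the upper bound for regular semigroups that avoid $\B$ and its dual. Section~\ref{secli} specialises the method to locally inverse semigroups and proves the asymptotic formula (Theorem~\ref{thmli}). Section~\ref{secvar} completes the table (Theorem~\ref{thmvar}), and Section~\ref{secconcl} lists some remaining questions. Standard facts on Green's relations and the Rees Theorem are used freely; see \cite{CP,Howie}.

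\section{Counting regular semigroups via one-sided ideals}\label{secgen}

\subsection{Finite regular semigroups and their descriptions}

Throughout, $S$ is a regular semigroup on the set $[n]=\{1,\dots,n\}$, and $n$ is large. Put $\alpha:=\frac13\log3=0.528\ldots$ For every positive integer $b$,
\begin{equation}\label{eqlog}
\log b\le\alpha b,\qquad \log b\le b-1,\qquad 2\log b\le b\ \text{ unless } b=3.
\end{equation}

For a $\gJ$-class $X$, let $r_X$ and $l_X$ be the numbers of its $\gR$-classes and $\gL$-classes. Then $r_X+l_X-1\le r_Xl_X\le|X|$. Since $S$ is finite, $ab\gJ a$ implies $ab\gR a$, and $ab\gJ b$ implies $ab\gL b$. For $a,b\in X$, we have $ab\in X$ if and only if $L_a\cap R_b$ contains an idempotent. We also need the cancellation rule
\begin{equation}\label{eqcancel}
y\gR y'\ \text{ and }\ fy'=fy\gL y\quad\Longrightarrow\quad y=y'.
\end{equation}
Indeed, if $y'=yc$ and $y=tfy$, then $y'=tfy'=tfy=y$.

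Fix a linear order on the $\gJ$-classes in which lower classes come \emph{earlier}. Let $I_X$ be the union of the classes earlier than $X$. If non-empty, it is an ideal and a regular semigroup, with Green's relations inherited from $S$.

The \emph{trace} of $S$ is its partition into $\gJ$-classes together with all products $ab$ such that $a\gJ b\gJ ab$. It determines $\gR$, $\gL$ and the idempotents. The trace of a given $m$-element union of $\gJ$-classes can be recorded in $O(m\log^2n)$ bits: list the Rees coordinates of the elements, the sandwich matrices and, for each structure group $G$, the permutations of $G$ induced by at most $\log|G|$ generators.

We count semigroups by describing them to a fixed decoding procedure. The procedure reads a binary string, the \emph{header}. It then receives a sequence of \emph{choices}, each from a list determined by the header and the previous choices, and outputs a multiplication table. The \emph{cost} of a description is the sum of the logarithms of the lengths of these lists. The following is a form of Kraft's inequality.

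\begin{lemma}\label{lemkraft}
At most $2^{N+C+1}$ tables have a description with a header of at most $N$ bits and cost at most $C$.
\end{lemma}
\begin{proof}
Fix the header and make the choices uniformly at random. Each complete sequence of choices of cost at most $C$ occurs with probability at least $2^{-C}$.
\end{proof}

Our headers always contain the trace and the order of the $\gJ$-classes. At \emph{stage $X$}, the procedure knows the multiplication of $I_X$ and has to find that of $I_X\cup X$.

\subsection{Isomorphisms between principal right ideals}

For $u\gL v$, the map
\[
\theta_{u,v}\colon uS\to vS,\qquad us\mapsto vs,
\]
is a bijection that commutes with right multiplications and sends each element to an $\gL$-related one. These maps are the isomorphisms of the category $\mathbb R(S)$ of \cite{cross,AVA}. They form a groupoid, since $\theta_{u,v}=\theta_{w,\theta_{u,v}(w)}$ whenever $w\gR u$. We call those with $u,v\in X$ the \emph{right isomorphisms of $X$}. Dually, for $u\gR v$ we have the \emph{left isomorphism} $\theta^*_{u,v}\colon su\mapsto sv$.

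The number of lower covers of $uS$ in the poset of principal right ideals depends only on the $\gJ$-class $X$ of $u$; denote it by $d_X$. The next lemma extends a familiar property of covering graphs of lattices, cf.\ \cite{KW}.

\begin{lemma}\label{lemcovers}
If $aS$ and $bS$ have two common lower covers, then $a\gJ b$. Consequently, $\sum_Xd_X^2\le2n^2$.
\end{lemma}
\begin{proof}
We may take $a,b$ idempotent. Both covers lie in $abS\subseteq aS$, so $abS=aS$. Similarly $baS=bS$, whence $a\gJ b$. Counting pairs of covers gives $\sum d_X(d_X-1)\le n(n-1)$, and $d^2\le2d(d-1)+1$ for all $d$.
\end{proof}

\begin{lemma}\label{lemiso}
Suppose that the trace and the multiplication of $I_X$ are known.
\begin{enumerate}
\item A right isomorphism $\theta_{u,v}$ of $X$, including its domain and codomain, is determined by $u$, $v$ and the $d_X$ pairs $(z,\theta_{u,v}(z))$, where $z$ runs over generators of the lower covers of $uS$.
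\item Let $e\in X$ be an idempotent. All right isomorphisms of $X$ are determined by the maps $\theta_{e,v}$, where $v$ runs over a generating set of the group $H_e$ and over one element of $L_e$ in each $\gR$-class of $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ideal $uS$ is the union of $R_u$ and the ideals $zS=zI_X$. On $R_u$ the map is $uc\mapsto vc$ with $c\in X$, which is read from the trace. On $zI_X$ it is $zs\mapsto\theta_{u,v}(z)s$. This proves (1). For (2), a connected groupoid is generated by one vertex group and a spanning tree.
\end{proof}

\subsection{Cells and blocks}

A \emph{left cell} is a left zero subsemigroup $T$ of $S$ with a distinguished element $e$, its \emph{base}. Right cells are defined dually. For $a\in T$, the map $\theta_{e,a}$ is left multiplication by $a$. For $a,b\in T$ and $z,z'\in eS$, multiplication by $e$ and \eqref{eqcancel} show that
\begin{equation}\label{eqcell}
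az\gR bz'\ \Longrightarrow\ z\gR z',\qquad\qquad az\gR bz\ \Longrightarrow\ az=bz.
\end{equation}
Choose generators $z_1,\dots,z_d$ of the distinct lower covers of $eS$. By \eqref{eqcell}, the sets $Tz_j$ are disjoint, and no two elements of their union are $\gR$-related.

\begin{dfn}
The \emph{block} $C_j$ consists of its \emph{centre} $z_j$ and all $y$ such that $az_j=y$ for at least $n^{1/8}$ elements $a\in T$. The \emph{weight} of $T$ is $\beta(T):=\sum_j\log|C_j|$.
\end{dfn}

\begin{lemma}\label{lemblocks}
At most $n^{9/8}$ pairs $(a,j)$ satisfy $az_j\notin C_j$. There is a set $A\subseteq T$ of size $O(n^{7/8}\log n)$ such that $e\in A$ and $C_j\subseteq Az_j$ for all $j$.
\end{lemma}
\begin{proof}
The first claim follows from $\sum|Tz_j|\le n$. For the second, take $e$ and $\lceil2n^{7/8}\ln n\rceil$ independent random elements of $T$. Each of the at most $n$ elements of the blocks is missed with probability at most $n^{-2}$.
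\end{proof}

A division of the $\gJ$-classes into \emph{large} and \emph{small} ones is \emph{admissible} if there are at most $3\sqrt n$ large classes and each small class has at most $\sqrt n$ elements. The Cauchy--Schwarz inequality and Lemma~\ref{lemcovers} then give
\begin{equation}\label{eqCS}
\sum_{X\text{ large}}\sqrt{|X|}=O(n^{3/4}),\qquad\sum_{X\text{ small}}|X|\,d_X=O(n^{7/4}).
\end{equation}
Choose an idempotent in each $\gR$-class of each large class, group the chosen idempotents by their $\gL$-classes, and pick a base in each group. We obtain the \emph{basic} left cells; basic right cells are obtained dually. A class $X$ contains at most $\min(r_X,l_X)\le\sqrt{|X|}$ basic cells of either kind, so there are $O(n^{3/4})$ in total.

An $\gR$-class $R_v$ of a large class is said to be \emph{attached} once an isomorphism $eS\to vS$ is known for the base $e$ of some left cell.

\begin{proposition}\label{prostep}
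Take an admissible division and a family of $O(n^{3/4})$ cells in the large classes that includes the basic cells. There is a header of $O(n^{15/8}\log n)$ bits such that the following claims and their duals hold at stage $X$.
\begin{enumerate}
\item If $X$ is small, all its right isomorphisms are known.
\item If $a$ lies in a left cell $T\subseteq X$ of the family, then $R_a$ can be attached at cost at most $\beta(T)$.
\item If $X$ is large, all its right isomorphisms are known once all its $\gR$-classes are attached.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix an idempotent $e_X$ in each class $X$. We record maps $\theta_{e_X,v}$ as in Lemma~\ref{lemiso}(1). For small $X$, we record all of them. For large $X$, we let $v$ run over at most $\log n$ generators of $H_{e_X}$ and over one element in the $\gR$-class of each base of a left cell in $X$. By \eqref{eqCS}, this takes $O(n^{7/4}\log n)$ bits.

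For each cell, record its elements, base, blocks and centres, and all triples $(a,j,az_j)$ with $az_j\notin C_j$. This takes $O(n^{9/8}\log n)$ bits per cell. To attach $R_a$, choose each unrecorded $az_j$ from $C_j$. Now Lemma~\ref{lemiso} gives all the claims.
\end{proof}

\subsection{Partial actions}

In general, the isomorphisms do not determine $S$. Put $s\circ x:=sx$ if $sx\gL x$, and leave $s\circ x$ undefined otherwise. Then $(st)\circ x=s\circ(t\circ x)$, so we have a partial left action. There is a dual partial right action. These are the Sch\"utzenberger representations, and the next lemma rests on their well-known joint faithfulness, see \cite[Chapter 3]{CP}.

\begin{lemma}\label{lemfaithful}
Suppose that the left and right isomorphisms of $X$ are known at stage $X$. To complete the stage, it suffices to find $e\circ x$ for one idempotent $e$ in each $\gL$-class of $X$ and one $x$ in each $\gR$-class of $I_X$, together with the dual data.
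\end{lemma}
\begin{proof}
We have $s\circ x=\theta_{e,s}(e\circ x)$ for $s\gL e$, and $s\circ(xc)=(s\circ x)c$ for $x\gJ c\gJ xc$. The action on $X$ is given by the trace. Thus both partial actions of $I_X\cup X$ on itself are known.

Suppose that $s$ and $t$ have the same two actions, and let $s'$ be an inverse of $s$. Then $ts's=s=ss't$. By symmetry $t\gL s\gL s's$, so $t=ts's=s$. Hence a product is the unique element whose actions are the composites of those of its factors.
\end{proof}

For an idempotent $e\in X$ and $x\in I_X$ such that $e\circ x$ is defined, let
\[
H(e,x):=\{y\in eS\cap I_X: fy=fx\text{ for all }f\in Se\cap I_X\}.
\]

\begin{lemma}\label{lemH}
For an idempotent $e\in X$ and $x\in I_X$, the element $e\circ x$ is defined if and only if $fx=x$ for some $f\in Se\cap I_X$. In that case:
\begin{enumerate}
\item $ex\in H(e,x)\subseteq L_x$, and no two elements of $H(e,x)$ are $\gR$-related;
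\item if $s\in S$ and $se\notin X$, then $sy$ is the same for all $y\in H(e,x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x=tex$, take $f=xx'te$ with $x'$ an inverse of $x$. The converse is clear, and so is $ex\in H(e,x)$. Let $y\in H(e,x)$ have an inverse $y'$. Then $fy=x$ and $y=(yy'e)y=(yy'e)x$, so $y\gL x$. Now \eqref{eqcancel} completes (1). In (2) we have $se\in Se\cap I_X$, so $sy=sey=sex$.
\end{proof}

Thus, once the isomorphisms of $X$ are known, the procedure can tell whether $e\circ x$ is defined, and can then ask for it as a choice from $H(e,x)$.

Let $\mathcal E=(e_1,e_2,\dots)$ be a list of idempotents in which those from earlier classes come first, and let $x$ lie in a $\gJ$-class $Y$. Consider only the indices $j$ such that $e_j$ lies in a class later than $Y$ and $e_j\circ x$ is defined. Write $H_j:=H(e_j,x)$.

\begin{dfn}
Such an index $j$ is \emph{forced} if there is such an index $i<j$ with $e_i\gJ e_j\gJ e_ie_j$ and with $e_iy\gR y'$ for some $y\in H_j$, $y'\in H_i$. Otherwise $j$ is \emph{free}. We put $\gamma_{\mathcal E}(x):=\sum_{j\text{ free}}\log|H_j|$.
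\end{dfn}

\begin{lemma}\label{lemforest}
For each free $j$, choose a tree whose vertices are the $\gR$-classes of the elements of $H_j$. These trees share no edges, and their union is a forest. In particular, $\gamma_{\mathcal E}(x)\le\sum_{j\text{ free}}(|H_j|-1)<r_Y$.
\end{lemma}
\begin{proof}
Suppose that the union, taken as a multigraph, has a cycle. Let $i$ be the least index contributing an edge to it. Define $\pi(R_y):=R_{e_iy}$ if this class meets $H_i$, and $\pi(R_y):=\ast$ otherwise. Then $\pi$ fixes the vertices of the $i$th tree.

Let $j>i$ be free. If $e_ie_j$ is not $\gJ$-related to $e_j$, then $\pi$ is constant on the $j$th tree by Lemma~\ref{lemH}(2). Otherwise $e_i\gJ e_j\gJ e_ie_j$, since the class of $e_i$ is not later than that of $e_j$. Then $\pi=\ast$ on the $j$th tree, because $j$ is free. So $\pi$ turns the cycle into a non-empty closed walk without repeated edges in the $i$th tree, which is impossible.
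\end{proof}

We also need to know that the elements of one set $H(e,x)$ usually have almost the same lower covers. Let $S$ act from the left on the rational vector space whose basis is the set of principal right ideals. For an idempotent $e\in X$, put
\[
V_e:=\{\xi: e\xi=\xi,\text{ and }s\xi=0\text{ whenever }se\notin X\}.
\]
If $a,a'$ are mutually inverse, then multiplications by $a$ and $a'$ are mutually inverse maps between $V_{a'a}$ and $V_{aa'}$. So $v_X:=\dim V_e$ depends only on $X$. Define $v_X^*$ dually.

\begin{lemma}\label{lemtwins}
We have $\sum_Xv_X\le n$. If $e\in X$ and $y,y'\in H(e,x)$, then $\theta_{y,y'}$ is the identity map on all but at most $v_X$ lower covers of $yS$.
\end{lemma}
\begin{proof}
Take one idempotent $e$ from each $\gJ$-class. It fixes $V_e$ pointwise and annihilates the spaces of the later classes. Hence the sum of these spaces is direct.

By Lemma~\ref{lemH}, $fy=fy'=x$ for some $f$. Let $ysS$ be a lower cover of $yS$. If $ys\gR y's$, then $ys=y's$ by \eqref{eqcancel}, and $\theta_{y,y'}$ is the identity on $ysS$. Otherwise $ysS-y'sS$ is a non-zero vector of $V_e$. The element $f$ sends both its terms to $xsS$, and $xsS$ determines $ysS$ because $\theta_{y,x}$ is an isomorphism. So different covers give vectors with disjoint supports.
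\end{proof}

\subsection{Two forbidden bands}

Let $\B=\{g,h,b_0,b_1,b_2\}$ be the band in which $\{g,h\}$ is a right zero semigroup, each $b_i$ is a left zero, and
\[
gb_0=b_1,\qquad hb_0=b_2,\qquad gb_i=hb_i=b_i\quad(i=1,2).
\]
It consists of the constant maps of a three-element set and the two retractions onto a two-element subset, written on the left. We call $S$ \emph{$\B$-free} if neither $\B$ nor its dual is a homomorphic image of a regular subsemigroup of $S$.

\begin{lemma}\label{lemB}
Let $S$ be $\B$-free and let $g\gR h$ be idempotents. If $f$, $x$, $fgx$ and $fhx$ lie in one $\gJ$-class $Y$, then $gx\gR hx$.
\end{lemma}
\begin{proof}
Suppose that $R_{gx}\ne R_{hx}$. Then $x\notin gS=hS$, so $R_x,R_{gx},R_{hx}$ are three distinct $\gR$-classes of $Y$. Also $g,h\notin Y$, as otherwise $gx\gR g\gR h\gR hx$.

The product of $fg$ or $fh$ with $x$, $gx$ or $hx$ always equals $fgx$ or $fhx$. Therefore $L_{fg}$ and $L_{fh}$ meet our three $\gR$-classes in groups, whose union $U$ is a completely simple subsemigroup. Left multiplication by $g$ sends $U\cap R_x$ into $U\cap R_{gx}$ and fixes the rest of $U$; similarly for $h$. Right multiplications by $g$ and $h$ send $U$ into $L_{fg}$ and $L_{fh}$ respectively, and preserve $\gR$-classes. Hence $U\cup\{g,h\}$ is a regular subsemigroup. Collapsing the $\gR$-classes of $U$ maps it onto $\B$, a contradiction.
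\end{proof}

\begin{lemma}\label{lemforced}
Let $S$ be $\B$-free, and suppose that the isomorphisms of $X$ are known at stage $X$.
\begin{enumerate}
\item For $e_j\in X$, the procedure can test whether $j$ is forced for $x$. If so, it can compute $e_jx$ from the elements $e_ix$ with $i<j$.
\item For a right cell $T\subseteq X$, a header of $O(n\log n)$ bits suffices to compute $h\circ x$ for all $h\in T$ and $x\in I_X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The test is possible since $e_iy=\theta_{e_j,e_ie_j}(y)$ for $y\in H_j$. Let $i,y,y'$ show that $j$ is forced. Let $g$ be the idempotent in $L_{e_i}\cap R_{e_j}$, and let $f$ be an inverse of $y$. Then
\[
fe_jx=fy,\qquad fgx=fgy'\gR fge_iy=fy.
\]
By Lemma~\ref{lemB}, $e_jx$ is the unique element of $H_j$ that is $\gR$-related to $gx=\theta_{e_i,g}(e_ix)$.

(2) Record all products $sg$, where $s\in S$ and $g$ is the base of $T$. Consider the at most $n$ pairs $(L_f,R_x)$ with $f\gJ x$. By Lemma~\ref{lemB}, all $h\in T$ with $fhx\gJ x$ give the same class $R_{hx}$. Record this class whenever such $h$ exist; it does not depend on the representatives $f$ and $x$.

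Now let $h\circ x$ be defined. Some $f\gJ x$ satisfies $fhx\gJ x$, for instance an inverse of $hx$. The procedure can find such an $f$, since $fh=\theta^*_{g,h}(fg)$ and $x$ both lie in $I_X$. It then reads $R_{hx}$ from the header and picks $hx$ from $H(h,x)$ by Lemma~\ref{lemH}(1).
\end{proof}

\subsection{The number of $\B$-free semigroups}

The preceding lemmas already give descriptions of cost $O(n^2)$. To reach the right constant, we show that the elements which supply the options for the most expensive class are themselves cheap to describe.

\begin{thm}\label{thmfree}
There are at most $3^{n^2/12+O(n^{15/8}\log^2n)}$ regular $\B$-free semigroups on $[n]$.
\end{thm}
\begin{proof}
Declare $X$ large if one of $|X|$, $v_X$, $v_X^*$ exceeds $\sqrt n$. This division is admissible by Lemma~\ref{lemtwins}. Let $\mathcal E$ list one idempotent from each $\gL$-class of each small class, and fix a representative in each $\gR$-class. Do the same on the dual side, and put these data in the header.

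\smallskip\noindent\emph{Step 1: a first description.}
Use the header of Proposition~\ref{prostep} and, for each basic cell, that of Lemma~\ref{lemforced}(2) or its dual. The partial actions of the large classes then need no choices. For an $\gR$-class $R$ with representative $x$, it remains to choose $e_jx$ for the free indices $j$ and, if $R$ lies in a large class, to attach $R$. Together with the dual choices, this determines $S$ by Lemmas~\ref{lemfaithful} and~\ref{lemforced}.

By Lemma~\ref{lemforest}, the $\gR$- and $\gL$-classes of the small classes cost at most $2n^{3/2}$ in total. An $\gR$-class $R$ of a large class costs at most
\[
c(R):=\beta(T)+\gamma_{\mathcal E}(x),
\]
where $T$ is the basic left cell meeting $R$. Define $c(L)$ dually. If there are no large classes, we are done. Otherwise let $\kappa$ be the largest of all these numbers. By symmetry, we may assume that it is attained at an $\gR$-class. Denote its representative by $x_0$, its $\gJ$-class by $Y_0$, its cell by $T_0$ and the base of $T_0$ by $e_0$.

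\smallskip\noindent\emph{Step 2: the centres.}
Let $z_1,\dots,z_k$ be the centres of the non-singleton blocks of $T_0$. Let $Z$ be the set of those classes $R_{z_1},\dots,R_{z_k}$ that lie in large classes. For each basic left cell $T$, put $T':=\{a\in T:R_a\in Z\}$. Add the non-empty sets $T'$, with arbitrary bases, to the family of cells in Proposition~\ref{prostep}. Let $\mathcal E'$ be the sublist of $\mathcal E$ formed by the idempotents in $Se_0$. Record $Z$, $\mathcal E'$ and all products $se_0$.

If $x$ represents a class $R\in Z$, then $e_0x=x$, so $s\circ x=(se_0)\circ x$ for all $s$. For $s\in X$, the element $se_0$ lies in $I_X$ or in an $\gL$-class of $X$ contained in $Se_0$. Hence we may use $\mathcal E'$ instead of $\mathcal E$ for $x$. If we also attach $R$ through $T'$, its cost is at most
\[
c'(R):=\beta(T')+\gamma_{\mathcal E'}(x).
\]
Let $\kappa'$ be the maximum of $c'$ on $Z$, attained at a class with representative $x_1$ and cell $T_1'$. If $Z$ is empty, put $\kappa'=0$ and omit (c) and (d) below.

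\smallskip\noindent\emph{Step 3: a forest.}
Consider the following forests on $\gR$-classes, with isolated vertices discarded:
\begin{enumerate}
\item[(a)] the stars joining the centre of each block of $T_0$ to its other elements;
\item[(b)] the forest of Lemma~\ref{lemforest} for $x_0$ and $\mathcal E$;
\item[(c)] the stars on the blocks of $T_1'$;
\item[(d)] the forest of Lemma~\ref{lemforest} for $x_1$ and $\mathcal E'$.
\end{enumerate}
We claim that they are vertex-disjoint. Forest (b) lies in $Y_0$, and the others lie strictly below $Y_0$. Forest (d) lies in the $\gJ$-class of $x_1$, and (c) lies strictly below that class.

It remains to separate (a) from (c) and (d). For a vertex $R_y$ of (a), the ideal $e_0yS$ is a lower cover of $e_0S$. For a vertex $R_y$ of (c), we have $e_0yS=yS\subsetneq aS\subsetneq e_0S$ with $a\in T_1'$. For a vertex $R_y$ of (d), we have $y\in eS\cap I_X$ for an idempotent $e\in Se_0$ in a small class $X$. As $e=ee_0e$, the element $e_0e$ lies in $X$, and $X\ne Y_0$. Hence $e_0yS\subsetneq e_0eS\subsetneq e_0S$. The claim follows.

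Root the stars at their centres and the other components arbitrarily. Call a vertex \emph{dependent} if it is not a root. No member of $Z$ is dependent.

\smallskip\noindent\emph{Step 4: dependent vertices in large classes need no choices.}
We add three items to the header.
\begin{itemize}
\item The rooted forest. For each edge we give the two elements that define it and, in (b) and (d), the idempotent $e$ of the set $H(e,x_i)$ it came from.
\item The rows and columns of the multiplication table for all elements of the two sets $A$ that Lemma~\ref{lemblocks} provides for $T_0$ and $T_1'$.
\item For each edge $(y,y')$ of (b) or (d), generators of the lower covers on which $\theta_{y,y'}$ is not the identity, and their images. By Lemma~\ref{lemtwins}, there are at most $\sqrt n$ of these per edge.
\end{itemize}
The whole header has $O(n^{15/8}\log^2n)$ bits.

Let $(y,y')$ be an edge in a large class, with parent $R_y$ and child $R_{y'}$. Once $R_y$ is attached, $\theta_{y,y'}$ is known. In (a) and (c), it is left multiplication by an element $a\in A$ with $y'=ay$. In (b) and (d), it is given by the last item of the header. So we attach the non-dependent classes first, and then pass from parents to children at no cost.

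Next consider the partial action of a small class $X$ at stage $X$. We treat the classes $Y\subseteq I_X$ from the latest to the earliest, and within each $Y$ we again treat parents before children. Let $(y,y')$ be an edge in a large class $Y$, and let $s\in X$.

In (a) and (c), we have $s\circ y'=(sa)\circ y$. Here $sa\in I_X\cup X$ is recorded, so the right-hand side is known.

In (b) and (d), let $X'$ be the class of the idempotent $e$ of the edge. It is later than $Y$. The procedure knows $s\circ e$: it is undefined if $X'$ is later than $X$, it is given by the trace if $X'=X$, and otherwise it has already been found. If $s\circ e$ is undefined, then $sy'=sy$ by Lemma~\ref{lemH}(2). If it is defined, then $sy'=\theta_{e,se}(y')$. In both cases $s\circ y'$ is known.

\smallskip\noindent\emph{Step 5: the total cost.}
Let $u_0$ be the number of edges in (a) and (b), and $u_1$ the number in (c) and (d). Let $m$ be the number of free indices $j$ for $x_0$ with $|H_j|\ge2$. By \eqref{eqlog},
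\begin{equation}\label{eqacc}
k\le\kappa\le\alpha(u_0+k+m),\qquad\kappa'\le u_1.
\end{equation}
Form a list of all $\gR$-classes and all $\gL$-classes of the large classes, the $\gR$-classes of the small classes earlier than $Y_0$, and the $\gL$-classes of the small classes later than $Y_0$. It has at most $n':=n+3\sqrt n$ entries. Among them are the $u_0+u_1$ dependent vertices, the $k$ classes $R_{z_j}$, and the $\gL$-classes of the $m$ idempotents just counted. These entries are all distinct. Of them, only the members of $Z$ add to the cost of the large classes, at most $\kappa'$ each. Every other entry adds at most $\kappa$. Since $k\kappa'\le\kappa u_1$ by \eqref{eqacc}, the large classes cost at most
\[
\kappa(n'-u_0-u_1-k-m)+k\kappa'\le\kappa\Bigl(n'-\frac\kappa\alpha\Bigr)\le\frac{\alpha n'^2}4.
\]
So the total cost is at most $\alpha n^2/4+O(n^{3/2})$, and Lemma~\ref{lemkraft} applies.
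\end{proof}

\section{The locally inverse case}\label{secli}

In this section $S$ is \emph{locally inverse}, that is, $eSe$ is an inverse semigroup for each idempotent $e$. Equivalently, the set $\omega(e)$ of idempotents of $eSe$ is always a semilattice. Locally inverse semigroups form an e-variety, which omits $\B$ and its dual because $g\B g$ is not inverse. We shall see that here the partial actions need no choices at all, and this allows a much finer count.

\subsection{The natural partial order}

Write $a\le b$ if $a=eb=bf$ for some idempotents $e,f$. We use two facts from \cite{order}. If $e\gR b$ is an idempotent, then the elements below $b$ are precisely the $fb$ with $f\in\omega(e)$. In a locally inverse semigroup, the order is compatible with multiplication. Lower covers of elements always refer to this order. The next lemma is essentially contained in \cite{order}.

\begin{lemma}\label{lemorder}
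The map $a\mapsto aS$ is an order isomorphism from $\{a:a\le b\}$ onto the poset of principal right ideals contained in $bS$, and dually. The semigroup $S$ is determined by its trace and its natural partial order.
\end{lemma}
\begin{proof}
Let $e\gR b$ be an idempotent. An ideal $gS\subseteq eS$ with $g$ idempotent is generated by $ge\in\omega(e)$. For $f,f'$ in the semilattice $\omega(e)$, the inclusion $fS\subseteq f'S$ implies $f\le f'$, and so $fb\le f'b$. As $fbS=fS$, the first claim follows.

By compatibility, $a_1b_1\le ab$ whenever $a_1\le a$ and $b_1\le b$. If $c'$ is an inverse of $c=ab$, then $a_1=cc'a\le a$ and $b_1=bc'c\le b$ satisfy $a_1\gJ b_1\gJ a_1b_1=c$. Thus $ab$ is the greatest of those products $a_1b_1$ that belong to the trace.
\end{proof}

For an idempotent $e\gR b$, the elements below $b$ form the set $\theta^*_{e,b}(\omega(e))$, and $\omega(e)$ consists of the idempotents of $eS\cap Se$. Hence we have the following.

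\begin{proposition}\label{proli}
For a locally inverse semigroup, stage $X$ is complete as soon as the left and right isomorphisms of $X$ are known.
\end{proposition}

A \emph{triple} is a $\gJ$-class that is a three-element left zero semigroup. A left cell $T$ \emph{covers} a triple $Y$ if $SY$ is a lower cover of $ST$ among the principal left ideals. Each element of $T$ then has exactly one lower cover in $Y$.

Let $T$ be a left cell with base $e$, and let $Y$ be any $\gJ$-class. Put $\beta_Y:=\sum\log|Tz|$, the sum being over the lower covers $z$ of $e$ in $Y$. Let $q_Y$ be the number of the other elements of $\omega(e)\cap Y$. Taking the lower covers of $e$ as centres, we have $\beta(T)\le\sum_Y\beta_Y$.

\begin{lemma}\label{lemweight}
We have $\beta_Y\le\alpha|Y|$ and $\beta_Y\le\sqrt{|Y|}\log n$. Unless $Y$ is a triple covered by $T$, we also have $q_Y+2\beta_Y\le|Y|$.
\end{lemma}
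\begin{proof}
By Lemma~\ref{lemorder}, no two elements of $\Omega:=\omega(e)\cap Y$ are $\gR$- or $\gL$-related. So $|\Omega|\le\min(r_Y,l_Y)$, and $\sum_{z\in\Omega}|Tz|\le r_Y$ by \eqref{eqcell}. This gives the first two bounds. If $Y$ is not a left zero semigroup, then $q_Y+2\beta_Y\le2r_Y\le|Y|$. If it is, then $|\Omega|\le1$, and \eqref{eqlog} applies.
\end{proof}

\subsection{Standard and nearly standard semigroups}

Take disjoint sets $T$, $X_1,\dots,X_k$ and $\{0\}$, where $|T|=t\ge1$, $k\ge1$ and $|X_i|=3$. A \emph{matrix} is a family $M$ of elements $M(a,i)\in X_i$, for $a\in T$ and $1\le i\le k$. Make $T$ and each $X_i$ a left zero semigroup, put
\[
ax=M(a,i),\qquad xa=x\qquad(a\in T,\ x\in X_i),
\]
and let all other products be $0$. The result is a strong semilattice of left zero semigroups, that is, a left normal band. In particular, it is locally inverse. We call it \emph{standard}.

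Let $F_k$ be the $k$th summand in \eqref{eqF}. There are exactly $n!\,F_k$ standard bands on $[n]$ with a given $k$. Note that $F(n)=2^{\alpha n^2/4-O(n\log n)}$.

\begin{dfn}
Let $\varepsilon:=10^{-3}$. We call $S$ \emph{nearly standard} if it has a $\gJ$-class $T$ such that $T$ is a left zero semigroup, $\bigl||T|-n/2\bigr|\le\varepsilon n$, and all but at most $\varepsilon n$ elements of $S$ lie in $T$ or in triples covered by $T$.
\end{dfn}

\begin{proposition}\label{prostab}
There is $\eta>0$ such that, for large $n$, at most $2^{(\alpha/4-\eta)n^2}$ locally inverse semigroups on $[n]$ are neither nearly standard nor dual to a nearly standard one.
\end{proposition}
\begin{proof}
Declare $X$ large if $|X|>\sqrt n$. Bases are attached by the header, so Propositions~\ref{prostep} and~\ref{proli} give a description of cost at most $C:=\sum(|T|-1)\beta(T)$, the sum being over all basic cells. Consider a sequence of semigroups with $n\to\infty$ and $C\ge(\alpha/4-o(1))n^2$. By Lemma~\ref{lemkraft}, it suffices to show that its terms are eventually nearly standard, up to duality.

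Let $p$ be the total size of the large classes. Then $\sum(|T|-1)\le p$, since a class $X$ contributes at most $r_X+l_X-2$. By symmetry, assume that a basic cell of greatest weight is a left cell $T_0$, lying in a class $X$. Let $T_0$ cover $k$ triples, and put $w:=n-p-3k$. Lemma~\ref{lemweight} and \eqref{eqCS} give $\beta(T_0)\le3\alpha k+w/2+o(n)$. Therefore
\[
C\le p\,\beta(T_0)\le\alpha p(n-p)-(\alpha-\tfrac12)pw+o(n^2).
\]
As $\alpha>\frac12$, this forces $p=n/2+o(n)$ and $w=o(n)$.

Triples add nothing to the weight of a right cell. By the dual of Lemma~\ref{lemcovers}, a left cell outside $X$ covers at most one of our $k$ triples. So all these cells have weight $o(n)$, by Lemma~\ref{lemweight} and its dual. It follows that $C\le r_X\cdot\alpha n/2+o(n^2)$, whence $r_X\ge n/2-o(n)$. Since $|X|\le p$ is a multiple of $r_X$, eventually $|X|=r_X$. Thus $X$ is a left zero semigroup with the required properties.
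\end{proof}

\subsection{An asymptotic formula}

Let $S$ be nearly standard. Let $X_1,\dots,X_k$ be all the triples covered by $T$, and let $W$ be the set of elements outside $T$ and these triples. We call this partition the \emph{frame} of $S$, and put $t:=|T|$, $w:=|W|$. Then
\begin{equation}\label{eqpar}
0.499n\le t\le0.501n,\qquad0.166n\le k\le t/2,\qquad w\le\varepsilon n.
\end{equation}
The \emph{matrix} of $S$ assigns to $(a,i)$ the lower cover of $a$ in $X_i$.

Given a matrix $M$, call a pair $\{i,j\}$ \emph{deficient} if the map $a\mapsto(M(a,i),M(a,j))$ is not onto $X_i\times X_j$. Let $\delta(M)$ be the greatest number of disjoint deficient pairs.

\begin{lemma}\label{lemnear}
A nearly standard semigroup has $w\ge1$, and it is standard if $w=1$. The number of nearly standard semigroups with a given frame and a given matrix $M$ is at most
\[
n^{O(\delta(M))}\,2^{(w-1)t/2+w^2+O(w\sqrt n\log n)}.
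\]
\end{lemma}
\begin{proof}
Fix a base $e\in T$, and let $K$ be the minimal ideal of $S$. The only element of $\omega(e)\cap K$ is the least element of $\omega(e)$. It is neither $e$ nor a lower cover of $e$, since $k\ge2$. Thus $K\subseteq W$, $q_K=1$ and $\beta_K=0$. If $w=1$, then $S$ has the trace and the order of a standard band, so it is standard by Lemma~\ref{lemorder}.

By the same lemma, it suffices to record the trace of $W$, in $O(w\log^2n)$ bits, and the lower covers of all elements.

\emph{Elements of $W$.} Such an element has at most one lower cover in $T$, by Lemma~\ref{lemorder}. It has at most one in $\bigcup X_i$, by Lemma~\ref{lemorder} and the dual of Lemma~\ref{lemcovers}. So $w^2+O(w\log n)$ bits suffice.

\emph{Elements of the triples.} Their lower covers lie in $W$, since the ideals $SX_i$ are incomparable. Let $D_i\ne\varnothing$ be the set of lower covers of $SX_i$. By the dual of Lemma~\ref{lemcovers}, $\sum|D_i|(|D_i|-1)\le w^2$. So the numbers $|D_i|$ that exceed $1$ have sum at most $w\sqrt{2k}$. For these $i$, we list all covering pairs in $O(w\sqrt n\log n)$ bits.

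If $|D_i|=1$, call $i$ \emph{plain} when the three elements of $X_i$ have the same lower cover, and \emph{split} otherwise. Suppose that $i\ne j$ are split and $D_i=D_j$. Then some $x\in X_i$ and $y\in X_j$ have distinct $\gL$-related lower covers. By Lemma~\ref{lemorder}, no element lies above both $x$ and $y$, so $\{i,j\}$ is deficient. Hence there are at most $2\delta(M)+w$ split indices, and we spend $O(\log n)$ bits on each.

Record in $O(w)$ bits the set $\omega(e)\cap W$ and which of its members are lower covers of $e$. For a plain index, the common lower cover is one of the other $q:=\sum_{Y\subseteq W}q_Y$ members. This leaves at most $q^k\le2^{(q-1)t/2}$ possibilities.

\emph{Elements of $T$.} The lower covers of $a\in T$ in $W$ are the elements $az$, where $z\in W$ is a lower cover of $e$; indeed, $az\le a$ and $az\gL z$. The sets $Tz$ lie in distinct $\gL$-classes, so $w$ bits record them all. Then at most $\prod_z|Tz|^t$ possibilities remain.

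By Lemma~\ref{lemweight}, the logarithm of the product of the last two counts is at most
\[
\frac t2\sum_{Y\subseteq W\setminus K}(q_Y+2\beta_Y)\le\frac{(w-1)t}2.\qedhere
\]
\end{proof}

Let $\Aut M$ be the group of permutations of $T\cup\bigcup X_i$ that preserve $T$, the partition into triples and the set of pairs $(a,M(a,i))$.

\begin{lemma}\label{lemrandom}
Assume \eqref{eqpar}, and let $M$ be a uniformly random matrix. Then $\mathbb E\,n^{C\delta(M)}=O(1)$ for each constant $C$, and $\mathbb E\,|\Aut M|^2=1+O(2^{-cn})$ for some $c>0$.
\end{lemma}
\begin{proof}
The probability that $\delta(M)\ge s$ is at most $(9k^2(8/9)^t)^s$, which gives the first claim.

Let $\pi$ be a permutation that preserves $T$ and the partition and moves exactly $m$ points. Call a position $(a,i)$ \emph{disturbed} if $\pi$ moves $a$ or a point of $X_i$. There are at least $\frac m2\min(k,t/3)\ge mn/14$ disturbed positions. On an orbit of positions of length $l\ge2$, the matrix is $\pi$-invariant with probability at most $3^{1-l}\le3^{-l/2}$. At a disturbed position fixed by $\pi$, this probability is at most $1/3$. So $\pi\in\Aut M$ with probability at most $3^{-mn/28}$.

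At most $n^{2m}$ permutations move at most $m$ points. Splitting according to the greatest number of points moved by a member of $\Aut M$, we obtain
\[
1\le\mathbb E\,|\Aut M|^2\le1+\sum_{m\ge2}n^{6m}3^{-mn/28}.\qedhere
\]
\end{proof}

\begin{thm}\label{thmli}
There is $c>0$ such that the number of locally inverse semigroups on $[n]$ is $(2+O(2^{-cn}))\,n!\,F(n)$, and the number of their isomorphism types is $(2+O(2^{-cn}))F(n)$. In both counts, all but a proportion $O(2^{-cn})$ are standard bands or their duals and have no non-trivial automorphisms.
\end{thm}
\begin{proof}
The number of isomorphism types in a family closed under relabelling is $\sum_S|\Aut S|/n!$. As $|\Aut S|\le n!$, the semigroups of Proposition~\ref{prostab} are negligible in both counts. So are the standard bands with $|t-n/2|>\varepsilon n$, for which $3^{kt}\le2^{\alpha(1/4-\varepsilon^2)n^2}$.

An automorphism of a nearly standard semigroup preserves its frame, so $|\Aut S|\le w!\,|\Aut M|$. Fix $k$ and $w\ge2$. There are $n!/(6^kk!\,t!\,w!)$ frames. By Lemmas~\ref{lemnear} and~\ref{lemrandom} and the Cauchy--Schwarz inequality, the sum of $|\Aut S|$ over the nearly standard semigroups with these parameters is at most
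\[
\frac{n!\,3^{kt}}{6^kk!\,t!}\;2^{(w-1)t/2+w^2+O(w\sqrt n\log n)}.
\]
We compare this with $n!\,F_k$. Since $n-1-3k=t+w-1$ and $w^2\le2\varepsilon n(w-1)$, the ratio is at most
\[
2^{(w-1)(t/2-k\log3+2\varepsilon n+o(n))}\le2^{-(w-1)n/100}.
\]
Here we used $t/2\le0.2505n$ and $k\log3\ge0.263n$. Summing over $k$ and $w$, we see that the semigroups with $w\ge2$ are negligible in both counts.

There remain the standard bands with $|t-n/2|\le\varepsilon n$ and their duals. By Lemma~\ref{lemrandom}, those with non-trivial automorphisms make up a proportion $O(2^{-cn})$ in both counts. No standard band is isomorphic to the dual of one, which accounts for the factor $2$.
\end{proof}

\begin{rmk}
The same formulae hold for every class of locally inverse semigroups that contains all finite normal bands. Examples are normal bands themselves, normal bands of groups and generalised inverse semigroups.
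\end{rmk}

\begin{rmk}
Our decoding procedures run in polynomial time. Run through all descriptions within the bounds of Theorem~\ref{thmfree}, test each resulting table, and find its canonical form by trying all $n!$ relabellings. This lists the $N$ isomorphism types of locally inverse semigroups of order $n$ in time $N^{1+o(1)}$. We do not claim that this is practical for small $n$.
\end{rmk}

\section{Growth of e-varieties}\label{secvar}

We now turn to an arbitrary e-variety. Exactly one of the four cases below applies to it.

\begin{thm}\label{thmvar}
Let $\mathbf V$ be an e-variety of regular semigroups.
\begin{enumerate}
\item If $\mathbf V$ consists of completely simple semigroups, then $f_{\mathbf V}(n)\le3^{n/3+o(n)}$.
\item If $\mathbf V$ consists of inverse semigroups, not all of them groups, then $\log f_{\mathbf V}(n)$ is $\Omega(n^{3/2})$ and $O(n^{3/2}\log n)$.
\item If $\mathbf V$ contains $\B$ or its dual, then $f_{\mathbf V}(n)=n^{(1/4+o(1))n^2}$.
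\item In all other cases, $f_{\mathbf V}(n)=3^{n^2/12+O(n^{15/8}\log^2n)}$.
\end{enumerate}
\end{thm}
\begin{proof}
In (2)--(4) a factor of $n!$ does not matter, so we may count tables on $[n]$. A regular semigroup that is not completely simple has two comparable idempotents. Thus, outside case (1), $\mathbf V$ contains the two-element semilattice.

(1) By \cite{Py}, there are $2^{O(\log^3n)}$ choices for the structure group $G$ and the dimensions of the sandwich matrix. There are then $|G|^{n/|G|}\le3^{n/3}$ matrices.

(2) All finite semilattices lie in $\mathbf V$, and there are $2^{\Omega(n^{3/2})}$ of order $n$ by \cite{KL}. In an inverse semigroup, $r_X\le\sqrt{|X|}$. So Lemma~\ref{lemiso} describes the right isomorphisms of $X$ in $O(\sqrt{|X|}\,(d_X+1)\log n)$ bits, and dually. By Lemma~\ref{lemcovers}, $\sum_X\sqrt{|X|}\,d_X\le\sqrt2\,n^{3/2}$. Now Proposition~\ref{proli} gives the upper bound.

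(3) Assume that $\B\in\mathbf V$. For finite non-empty sets $T$ and $Q$, define a band on $T\cup Q\cup(T\times Q)$ as follows. The set $T$ is a right zero semigroup, all other elements are left zeros, and
\[
aq=(a,q),\qquad a(b,q)=(b,q)\qquad(a,b\in T,\ q\in Q).
\]
Any maps $T\to\{g,h\}$ and $Q\to\{b_0,b_1,b_2\}$ extend to a homomorphism into $\B$. These homomorphisms separate points, so the band lies in $\mathbf V$. Each surjection $T\times Q\to P$ gives a different quotient on $T\cup Q\cup P$, and there are at least $|P|^{|T||Q|-|P|}$ surjections. Taking $|P|\sim n/\log n$ and $|T|,|Q|\sim n/2$ gives the lower bound.

For the upper bound, let $S$ be any regular semigroup. Proposition~\ref{prostep} yields all isomorphisms at cost $O(n^2)$. We choose each value $e\circ x$ needed in Lemma~\ref{lemfaithful} from $H(e,x)$. Single out one of the idempotents used in each $\gJ$-class. Their list has no forced indices, so they cost $O(n^2)$ by Lemma~\ref{lemforest}. For $Y$ earlier than $X$, the action of the other idempotents of $X$ on $Y$ costs at most
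\[
(l_X-1)\,r_Y\log r_Y\le(l_X-1)\bigl((r_Y-1)\log n+r_Y\bigr).
\]
Put $\lambda:=\sum(l_X-1)$ and $\rho:=\sum(r_X-1)$, so that $\lambda+\rho\le n$. Summing the above terms and their duals over all pairs with $Y$ earlier than $X$, we get at most $\lambda\rho\log n+O(n^2)\le\frac14n^2\log n+O(n^2)$.

(4) The finite members of $\mathbf V$ are $\B$-free, so Theorem~\ref{thmfree} gives the upper bound. Some member of $\mathbf V$ is not inverse. Hence, up to duality, $\mathbf V$ contains the two-element left zero semigroup. It then contains every finite left zero semigroup $L$, and also $L^0$, which is a quotient of $L\times\{0,1\}$. A standard band embeds in $T^0\times X_1^0\times\dots\times X_k^0$. Therefore $f_{\mathbf V}(n)\ge F(n)=3^{n^2/12-O(n\log n)}$.
\end{proof}

Only finite direct products were used, so the theorem also holds for e-pseudovarieties. It applies in particular to all varieties of bands and of completely regular semigroups.

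\section{Conclusion and future work}\label{secconcl}

We have measured the information carried by the one-sided ideal structure of a finite regular semigroup. For $\B$-free semigroups it amounts to at most $(\frac{\log3}{12}+o(1))n^2$ bits, and left normal bands already attain this value. For locally inverse semigroups, one-sided normal bands account for all but an exponentially small proportion of the examples.

The typical structure in the other e-varieties of Theorem~\ref{thmvar}(4) remains to be found, and new families will have to be considered. For instance, take the set $\{o,p_1,q_1,\dots,p_m,q_m\}\cup Q$. For each $i$, choose a retraction onto $\{o,p_i,q_i\}$ that sends all $p_j,q_j$ with $j\ne i$ to $o$. Together with the constant maps, these retractions form a left regular band of order $3m+|Q|+1$. There are $3^{m|Q|}$ choices, so this family also reaches $3^{n^2/12+o(n^2)}$. Here all the freedom lies in the partial actions, whereas for standard bands it lies in the isomorphisms.

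It would also be of interest to count locally inverse semigroups by the number of their idempotents, that is, to count pseudo-semilattices, and to extend Theorem~\ref{thmvar} to arbitrary varieties of semigroups.

\end{document}
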